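# Nonparametric Identification and Inference for Peer Effects under Random Assignment and Common Shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random assignment removes sorting, but it does not by itself separate endogenous peer effects from contextual effects and common shocks. We show that the three can be separated with no functional form, excluded covariate, or variation in group size. The main assumption is that the group environment leaves the relative standing of covariate categories unchanged. The order in which covariates appear when members are sorted by outcome then serves as an instrument. In large groups, marginal endogenous and contextual effects are identified if and only if the joint law of covariates and latent types lies outside an explicit exponential family, which contains the normal linear model. Under a curvature condition, counterfactual outcome distributions are also identified. For $G$ groups of size $m$, with $m\ll G\ll m^3$, we construct an asymptotically normal estimator with the optimal rate $\sqrt{m/G}$.

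Keywords: Peer effects; Random assignment; Reflection problem; Correlated effects; Nonparametric identification; Rank statistics.

## 1 Introduction

Since Sacerdote (2001), random assignment to peer groups has been a leading design for studying social interactions. Members of a randomly formed group may still have similar outcomes for the three reasons distinguished by Manski (1993). They may respond to each other's outcomes, respond to each other's characteristics, or share a shock such as a teacher. Only the first channel generates a social multiplier (Glaeser et al., 2003).

Existing ways of separating these channels leave two gaps. First, those that need no instruments rely on linearity and on restrictions on common shocks. Caeyers and Fafchamps (2024) and Zeng (2026) identify the linear-in-means model from independence of the errors, which excludes such shocks. Lee (2007), Graham (2008), and Kuersteiner et al. (2023) allow additive shocks by comparing groups of different sizes or kinds. Pereda-Fernández (2017) adds higher-order moments in a linear model. Second, nonlinear models usually need excluded variation, such as a policy that affects only some peers (Fruehwirth, 2013) or friends of friends (Herstad et al., 2026). In binary choice, Volpe (2026) allows unrestricted group effects and identifies differences between interaction effects.

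Our first contribution is a nonparametric solution to the reflection problem in large randomly formed groups. Best responses may be nonlinear and heterogeneous, and may depend on the whole distribution of peers' outcomes. Group composition and a shock of any dimension may enter nonseparably. The key restriction is rank similarity. Theorem 2.1 recovers outcome distributions under separate, non-marginal changes in members' types and in group composition. Theorem 2.2 gives a necessary and sufficient condition for identifying the marginal endogenous and contextual effects. These are the spillovers that a partial-population experiment (Moffitt, 2001) is designed to measure, and here no such experiment is needed.

Our second contribution is estimation. Theorem 2.3 gives a closed-form, rate-optimal estimator and standard errors. For the linear-in-means model, the same instrument is exactly valid in groups of any fixed size.

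The idea can be stated briefly. Plot the log-odds of the covariate categories against an individual's latent type, and compare this population curve with the ranking inside one group. A common shock leaves the ranking unchanged. A change in composition translates the curve. A change in members' types moves the group along the curve. The last two changes can be confused only if the curve is a straight line.

Methodologically, we use rank similarity in the sense of Chernozhukov and Hansen (2005), which is also close to the changes-in-changes model of Athey and Imbens (2006). The proofs use induced order statistics (Bhattacharya, 1974) and the projection method of Hájek (1968). The closest precedent for our instrument is Houndetoungan (2025). His "Type II" instruments in a linear quantile model are the covariates of the peers at given outcome ranks. He points out that they may be endogenous and tests them against conventional instruments. We show that, in our setting, random assignment and rank similarity make such variables valid, and that they suffice for nonparametric identification.

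Section 2 presents the model and results, and Section 3 concludes. All proofs are in the Appendix.

## 2 Model, Identification, and Estimation

### 2.1 Model

We consider groups of size $m$ formed within one urn, or selection pool. With several urns, the identification results apply urn by urn.

Member $i$ has an observed outcome $Y_i$, an observed covariate $X_i\in\{1,\dots,K\}$, and a latent type $\theta_i$, normalized to be uniform on $(0,1)$. Let $P$ be the law of $Z_i=(\theta_i,X_i)$. Write $p_x(t)=\Pr(X_i=x\mid\theta_i=t)$, $p=(p_1,\dots,p_K)^\top$, and $\pi=\int_0^1p$. The composition $N$ is the vector of category counts in the group, and $U$ is an unobserved shock with values in any measurable space. Dots denote derivatives.

**Assumption 1.** The $Z_i$ are i.i.d. and independent of $U$. Each $p_x$ is positive and continuously differentiable on $(0,1)$, and $p$ is not constant on any interval.

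**Assumption 2.** $Y_i<Y_j$ if and only if $\theta_i<\theta_j$. The vector of ordered outcomes equals $\mathcal Y_m(u,N,U)$, where $u$ is the vector of ordered types and $\mathcal Y_m$ is an unknown measurable function.

The leading example is the linear-in-means model
$$Y_i=\alpha+\lambda\bar Y_{-i}+\beta_1X_i+\beta_2\bar X_{-i}+U+\epsilon_i,\qquad|\lambda|<1. \tag{1}$$
Here $\theta_i$ is the population percentile of $\omega_i=\gamma X_i+\epsilon_i$, where $\gamma=\beta_1-\beta_2/(m-1)$.

Assumption 2 may appear to require one-dimensional heterogeneity. The next result shows that it does not. Let $H_x(t)=\Pr(\theta_i\le t\mid X_i=x)$.

**Proposition 2.1.** *Let $P$ satisfy Assumption 1, and let the $X_i$ be i.i.d. with law $\pi$ and independent of $U$. Suppose $Y_i=B_i(Y_{-i})$. Given $X=(X_1,\dots,X_m)$ and $U$, let the $B_i$ be independent random functions with Lipschitz constant at most $\bar\lambda<1$ in the maximum norm. Suppose that*
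$$\Pr\{B_i(y_{-i})\le y\mid X,U\}=H_{X_i}\big(F(y\mid y_{-i},N,U)\big), \tag{2}$$
*where $F(\cdot\mid y_{-i},N,U)$ is a continuous distribution function that is symmetric in $y_{-i}$. Let $Q$ be its quantile function. Then $(Y,X)$ has the same law as in the game $Y_i=Q(\theta_i\mid Y_{-i},N,U)$, which satisfies Assumption 2.*

Condition (2) is rank similarity. The environment may reshape the distribution of responses and reorder individuals, but it may not favor one covariate category over another.

In this game, peers' types matter only through their outcomes. We therefore call the effect of peers' types at fixed $N$ *endogenous*, and the effect of $N$ at fixed types *contextual*. As in Zeng (2026), a direct effect of peers' latent types would be counted as endogenous.

A *structure* consists of $P$ and, for each $m$, a function $\mathcal Y_m$ and a law of $U$. Two structures are *equivalent* if they imply the same law of $(Y,X)$ for each $m$. No restriction links $\mathcal Y_m$ across sizes, and the arguments below apply along any sequence of sizes tending to infinity.

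### 2.2 Counterfactual Outcomes

Let $\Phi$ be a bounded function of the ordered outcomes, and put $z(u,N)=\operatorname E\Phi(\mathcal Y_m(u,N,U))$. Let $u^*$ be an ordered sample of size $m$ from a density $\nu$ on $[0,1]$. Define
$$M_m(\nu,N)=\operatorname Ez(u^*,N),\qquad\sigma_m^2(\nu,N)=\operatorname{Var}z(u^*,N).$$
Thus $M_m$ is the mean of $\Phi$ when types are drawn from $\nu$, composition is set to $N$, and the shock keeps its distribution. Varying $\nu$ gives the equilibrium effect of a policy that changes types. Varying $N$ gives the contextual effect.

**Assumption 3.** The $p_x$ extend to positive $C^4$ functions on $[0,1]$, and $\dot p(t)\ne0$ for all $t$. The curve $t\mapsto(\log\{p_x(t)/p_K(t)\})_{x<K}$ is not contained in a straight line.

For example, Assumption 3 holds in (1) when $\epsilon_i$ is logistic, $\gamma\ne0$, and $K\ge3$.

Let $\mathbf X$ be the list of members' covariates in increasing order of their outcomes. This list is observed.

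**Theorem 2.1 (Counterfactuals).** *Suppose Assumptions 1–3 hold. There are constants $\eta>0$ and $C<\infty$, depending only on $P$, with the following property. For every $m$, every density $\nu$ with $\|\nu-1\|_{C^2}\le\eta$, and every composition with $\|N/m-\pi\|\le\eta$, there is a list $\mathbf x$, determined by $(P,\nu,N)$, such that for all bounded $\Phi$,*
$$\big|\operatorname E(\Phi\mid\mathbf X=\mathbf x)-M_m(\nu,N)\big|\le C\sigma_m(\nu,N). \tag{3}$$
*Equivalent structures have the same $P$. Hence, if $\sigma_m\to0$ in both, their values of $M_m$ differ by $o(1)$.*

The neighborhood does not shrink with $m$, and $\sigma_m$ does not include variation due to $U$. To see its typical size, suppose that for some $q\in L^2$,
$$|Q(t\mid y,N,U)-Q(t'\mid y',N',U)|\le|q(t)-q(t')|+\frac{\bar\lambda\|y-y'\|_1}{m-1}+\frac{C\|N-N'\|}{m}. \tag{4}$$
Replace one member, and let $\Delta q$ be the resulting change in that member's $q$. Summing (4) over members shows that the outcome vector moves by $O(1+|\Delta q|)$ in $\ell^1$. Each other member's outcome then moves by $O((1+|\Delta q|)/m)$. The inequality of Efron and Stein (1981) gives $\sigma_m=O(m^{-1/2})$ whenever $\Phi$ is a Lipschitz function of group averages of Lipschitz functions of outcomes.

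The event $\mathbf X=\mathbf x$ is rare, so (3) is an identification result and not a practical estimator. We next turn to marginal effects, which can be estimated from far fewer groups.

### 2.3 A Necessary and Sufficient Condition

Put $n=m-1$, and label a focal member $0$ and the peers $1,\dots,n$. Define
$$h=\operatorname E(Y_0\mid Z_1,\dots,Z_n),\qquad s_m(t,x)=n\{\operatorname E(Y_0\mid Z_1=(t,x))-\operatorname EY_0\}.$$
The function $s_m$ is the total expected effect of one member on all the others.

**Assumption 4.** (i) $\operatorname EY_0^2<\infty$ and $\operatorname{Var}h\le L^2/n$ for a constant $L$. (ii) $s_m$ converges weakly in $L^2(P)$ to a function $s$.

Part (i) follows from (4) for square-integrable outcomes. It makes $s_m$ bounded in $L^2(P)$, so part (ii) always holds along a subsequence. Lemma A.1 shows that the limit is additive:
$$s(t,x)=g(t)+b(x).$$
We normalize $\int g=\pi^\top b=0$. The functions $g$ and $b$ are the marginal endogenous and contextual effects. In (1), with $\gamma$ held fixed, they equal $\lambda\omega/(1-\lambda)$ and $\beta_2x/(1-\lambda)$ up to constants.

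Call $P$ **reflective** if, for some continuous strictly increasing $c$, the pair $(c(\theta_i),X_i)$ has a density
$$f(y,x)=\varphi(y)\exp\{\alpha(x)+\beta(x)y\} \tag{5}$$
with the following properties: $\beta$ is nonconstant, each $f(\cdot,x)$ is absolutely continuous on $\mathbb R$, and $\sum_x\int(\partial_yf)^2/f<\infty$.

**Theorem 2.2 (Marginal Effects).** *Consider the structures that satisfy Assumptions 1, 2, and 4.*

*(i) If $P$ is not reflective, every structure equivalent to one with law $P$ has the same $(P,g,b)$.*

*(ii) If $P$ is reflective, there are two equivalent structures with law $P$ such that $g=b=0$ in one, while both $g$ and $b$ are nonconstant in the other.*

Model (1) with normal errors and $\gamma\ne0$ is reflective. In general, a reflective law has log-odds that move monotonically along a line. Their derivative in $t$ is also unbounded, because $f$ vanishes at the ends of its support. Hence any law whose log-odds have a bounded derivative yields identification, even if the covariate is binary.

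### 2.4 Estimation and Inference

At a given size, define $g_m(t)=\sum_x\pi_xs_m(t,x)$ and $b_m(x)=\int s_m(t,x)\,dt$. Fix $\tau\in C^4[0,1]$ and $d\in\mathbb R^K$, not both zero, with $\int\tau=0$ and $\sum_xd_x=0$. The target is
$$\vartheta_m=\int\tau g_m+d^\top b_m.$$
Taking $d=0$ gives an endogenous contrast, and taking $\tau=0$ gives a contextual contrast.

Let $\Sigma=\operatorname{diag}(p)-pp^\top$, $\ell=(\dot p_x/p_x)_x$, and $I=\dot p^\top\ell$. With $+$ denoting the Moore–Penrose inverse, define
$$\Omega=\int\Big(\Sigma-\frac{\dot p\dot p^\top}{I}\Big),\qquad\xi=\Omega^+\Big\{d-\int\Big(\tau p+\frac{\dot\tau\dot p}{I}\Big)\Big\},\qquad a=\xi+\frac{\dot\tau-\xi^\top\dot p}{I}\,\ell. \tag{6}$$

Suppose we observe $2G$ independent groups, split into two halves. Choose a focal member at random in each group. Let $X_{(k)}$ be the covariate of the peer with the $k$th lowest outcome, and put $t_k=k/m$.

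1. In the first half, let $\hat p_k$ be the vector of relative frequencies of $X_{(k)}$. With $l=\lceil mG^{-1/6}\rceil$, estimate $\dot p(t_k)$ by $\pm m(-3\hat p_k+4\hat p_{k\pm l}-\hat p_{k\pm2l})/(2l)$. The upper signs apply when $k\le m/2$.
2. Substitute these estimates in (6), replacing integrals by averages over $k$. This gives $\hat a_k\in\mathbb R^K$, which we set to zero if undefined.
3. In the second half, let $\hat\vartheta$ be the sample covariance of $Y_0$ and $\hat A=\sum_{k=1}^n\hat a_k(X_{(k)})$. Let $\widehat{se}$ be $G^{-1/2}$ times the sample standard deviation of the product of the two demeaned variables.

Let $\rho_m$ be the standard deviation of $h-n^{-1}\sum_js_m(Z_j)$. It is zero in (1). It is $O(1/m)$ whenever the mixed second differences of $h$ in two peers are $O(m^{-2})$.

**Theorem 2.3 (Asymptotic Normality and Optimal Rate).** *Suppose Assumptions 1–3 and 4(i) hold, $\rho_m=O(1/m)$, $\operatorname EY_0^4=O(1)$, and $\operatorname{Var}(Y_0\mid Z_1,\dots,Z_n)\ge c_0>0$. Let $m/G\to0$ and $G/m^3\to0$.*

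*(i) $(\hat\vartheta-\vartheta_m)/\widehat{se}\xrightarrow{d}N(0,1)$, and $\widehat{se}$ has exact order $\sqrt{m/G}$ in probability.*

*(ii) No estimator has error $o_p(\sqrt{m/G})$ in every structure satisfying these conditions, even if $P$ is known.*

### 2.5 Small Groups

If the endogenous effect is linear, no limit in $m$ is needed. In this subsection covariates need not be discrete, and $N$ denotes their unordered collection. Let $\mathcal R$ be the ranking of the peers' outcomes.

**Proposition 2.2.** *Let $m\ge3$. Suppose the $Z_i$ are i.i.d. and independent of $U$, outcomes are integrable, and $Y_i=\lambda\bar Y_{-i}+Q(\theta_i,N,U)$, where $|\lambda|<1$ and $Q$ is strictly increasing in $\theta_i$.*

*(i) Given $X$, the residual $Y_0-\lambda\bar Y_{-0}$ is independent of $\mathcal R$. Hence $\lambda$ is identified if $\operatorname E(\bar Y_{-0}\mid X,\mathcal R)$ varies with $\mathcal R$.*

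*(ii) In (1), let $m\ge4$ and $\gamma\ne0$, and let $X_i$ have support $\mathbb R$. Let the $\epsilon_i$ be i.i.d., continuous, mean zero, and independent of $(X,U)$. Then this relevance condition holds if and only if $\epsilon_i$ is not normal.*

## 3 Conclusion

Under rank similarity, the ranking within a randomly formed group carries information about members' types and none about the common shock. In large groups, this separates endogenous, contextual, and correlated effects, except in the reflective family. Smooth marginal effects can be estimated at the optimal rate.

The nonparametric results require large groups and discrete covariates, and all results exclude shocks that favor particular categories. We have not examined finite-sample performance by simulation. Sharp nonparametric bounds for small groups remain open.

# Appendix

## A Preliminaries

Constants denoted by $C$ do not depend on $m$ or $G$. We use two standard facts repeatedly.

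- Given the ordered types $u$, the corresponding covariates are independent with laws $p(u_k)$.
- If $D$ is the Kolmogorov distance between the empirical and true distribution functions of $m$ i.i.d. draws, then $\Pr(mD^2>y)\le2e^{-2y}$ (Massart, 1990).

### A.1 Additivity of Spillovers

For a square-integrable function $A$ of $Z_1,\dots,Z_n$, write $A=\sum_SA_S$ for its Hoeffding decomposition, and put $A^\circ=\sum_{|S|\ge2}A_S$.

The function $h$ is symmetric, with $h_{\{j\}}=s_m(Z_j)/n$. Thus $\operatorname{Var}h=\|s_m\|^2/n+\rho_m^2$, and Assumption 4(i) gives $\|s_m\|\le L$ and $\rho_m\le L/\sqrt n$. Since $\binom kj/\binom nj\le(k/n)^2$ for $j\ge2$,
$$\|\operatorname E(h^\circ\mid Z_1,\dots,Z_k)\|_2\le k\rho_m/n. \tag{A.1}$$

**Lemma A.1.** *Under Assumptions 1, 2, and 4(i), every weak limit of $s_m$ has the form $g(t)+b(x)$. Under Assumption 3 as well, $s_m$ is within $C\rho_m$ in $L^2(P)$ of $g_m+b_m$ plus a constant.*

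*Proof.* By Assumption 2, $h$ is unchanged when $X_1$ and $X_2$ are exchanged. The same is true of $\operatorname E(h\mid Z_1,Z_2)$. Therefore
$$s_m(t,x)+s_m(t',x')-s_m(t,x')-s_m(t',x)=n\{h_{\{1,2\}}(t,x';t',x)-h_{\{1,2\}}(t,x;t',x')\}.$$
Let $J$ be an interval on which all $p_x$ are bounded away from zero. By (A.1), the left side has $L^2(J^2)$ norm at most $C_J\rho_m\to0$. It therefore vanishes for any weak limit, which proves additivity. Under Assumption 3, take $J=[0,1]$ and average the left side over $(t',x')$ with respect to $dt'\otimes\pi$. ∎

### A.2 The Weight Function

**Lemma A.2.** *Let Assumption 3 hold, $\int\tau=0$, and $\sum_xd_x=0$. The function $a$ in (6) satisfies*
$$a^\top\dot p=\dot\tau,\qquad\int\Sigma a=d-\int\tau p. \tag{A.2}$$
*Moreover, $\|a\|_{C^{j-1}}\le C(\|\tau\|_{C^j}+\|d\|)$ for $j=2,4$.*

*Proof.* We have $p^\top\ell=0$, $\Sigma\ell=\dot p$, and $I=\operatorname{Var}(\ell_X\mid\theta=t)>0$. The first identity is immediate, and $\int\Sigma a=\Omega\xi+\int\dot\tau\dot p/I$.

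For $e\in\mathbb R^K$, the form $e^\top\Omega e$ is the integral over $t$ of the residual variance from regressing $e_X$ on $(1,\ell_X(t))$ given $\theta=t$. If it vanishes for a nonconstant $e$, then $\ell(t)\in\operatorname{span}(\mathbf 1,e)$ for all $t$. The log-odds then lie on a line, contrary to Assumption 3.

Hence the range of $\Omega$ is $\mathbf 1^\perp$. The vector in braces in (6) lies in $\mathbf 1^\perp$, which gives the second identity. The norm bound follows from (6). ∎

### A.3 Rank Statistics

**Lemma A.3.** *Let Assumptions 1–3 hold, and let $A=\sum_{k\le n}a_k(X_{(k)})$ for nonrandom $a_k\in\mathbb R^K$.*

*(i) For $q\ge2$, $\|A-\operatorname EA\|_q\le C_q(\sum_k\|a_k\|^2)^{1/2}$. Also, $\operatorname{Var}A\ge C^{-1}\sum_k(\max_xa_k(x)-\min_xa_k(x))^2$.*

*(ii) If $a_k=a(t_k)$ with $a\in C^3$, then $\operatorname{Var}A^\circ\le C$. Moreover, uniformly in $(t,x)$,*
$$\operatorname E(A\mid Z_1=(t,x))=\text{const}+\psi(t,x)+O(1/n),\qquad\psi(t,x)=a_x(t)+\int_t^1\dot a^\top p.$$

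*Proof.* (i) Given the peers' ordered types $u$, the summands are independent. This gives the lower bound and, by Hoeffding's inequality, the upper bound for $A-\operatorname E(A\mid u)$. Next,
$$\Big|\operatorname E(A\mid u)-\sum_ka_k^\top p(t_k)\Big|\le C\sum_k\|a_k\|\,|u_k-t_k|.$$
Since $\|u_k-t_k\|_q\le C_qn^{-1/2}$, the Minkowski and Cauchy–Schwarz inequalities complete the proof.

(ii) Write $A=\sum_ia_{X_i}(R_i/m)$, where $R_i$ is the rank of $i$ among the peers. Let $\Delta_j$ denote the change caused by resampling $Z_j$. In $\Delta_j\Delta_lA$, each term with $i\notin\{j,l\}$ is $O(n^{-2})$, and the other two terms are $O(n^{-1})$. Hence
$$\operatorname{Var}A^\circ\le\sum_{j<l}\sum_{S\supseteq\{j,l\}}\operatorname{Var}A_S=\frac14\sum_{j<l}\operatorname E(\Delta_j\Delta_lA)^2\le C.$$

Given $Z_i$, the first two moments of $R_i/m-\theta_i$ are $O(1/n)$. This remains true when one other peer is left out of the ranking. By Taylor expansion, the term $i=1$ has conditional mean $a_x(t)+O(1/n)$. Adding peer 1 raises the rank of another peer $i$ by one exactly when $\theta_i>t$. The other terms therefore contribute a constant plus $\operatorname E[1\{\theta_2>t\}\dot a_{X_2}(\theta_2)]+O(1/n)$. ∎

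## B Proofs

### B.1 Proof of Proposition 2.1

Condition on $(X,U)$. The equilibrium is unique by the contraction property.

Fix the functions $B_j$ for $j\ne i$. Let $e(y)$ be the equilibrium among these members when $Y_i$ is set to $y$. The map $e$ is $\bar\lambda$-Lipschitz, so $y-B_i(e(y))$ is strictly increasing. Hence $Y_i\le y$ if and only if $B_i(e(y))\le y$, and $Y_{-i}=e(Y_i)$. By independence, the law of $Y$ depends on $B_i$ only through the marginal laws of the variables $B_i(y_{-i})$.

By (2), $Q(t\mid y_{-i},N,U)$ is the $H_{X_i}(t)$-quantile of $B_i(y_{-i})$. It is thus $\bar\lambda$-Lipschitz in $y_{-i}$. It is strictly increasing in $t$ because $F$ is continuous. If $\theta_i$ has distribution function $H_{X_i}$, then $Q(\theta_i\mid y_{-i},N,U)$ has the law in (2). We may therefore replace the $B_i$ by these functions, one at a time.

In the resulting game, $\theta_i>\theta_j$ implies $Y_i-Y_j>-\bar\lambda|Y_i-Y_j|$, and hence $Y_i>Y_j$. Symmetry and uniqueness give the rest of Assumption 2. ∎

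### B.2 Proof of Theorem 2.1

*Step 1: Construction of the list.* Apply Lemma A.2 with $\tau=\nu-1$ and $d=N/m-\pi$, and put $\mu=p+\Sigma a/\nu$. Then $\|\mu-p\|_{C^1}\le C\eta$. For small $\eta$, each $\mu(t)$ is a probability vector and $1/2\le\nu\le2$. By (A.2),
$$\mu^\top\ell=\dot\nu/\nu,\qquad\int\mu\nu=N/m. \tag{B.1}$$
Let $t_k^*$ be the $k/m$ quantile of $\nu$. Since $\mu$ is Lipschitz, $\sum_{k\le m}\mu(t_k^*)=N+O(1)$.

We round the vectors $\mu(t_k^*)$ greedily, as in the problem studied by Tijdeman (1980). Define the deficits
$$e_j(x)=\sum_{k\le j}\big(\mu_x(t_k^*)-1\{x_k=x\}\big),$$
and choose $x_j$ to maximize $e_{j-1}(x)+\mu_x(t_j^*)$. These numbers sum to one over $x$, so their maximum is positive. By induction, all deficits exceed $-1$. They sum to zero, so they are also less than $K$.

Now change a bounded number of entries so that $\mathbf x=(x_1,\dots,x_m)$ has composition exactly $N$. The deficits remain bounded.

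*Step 2: The conditional law of the types.* Given $\mathbf X=\mathbf x$, the ordered types have density proportional to $\prod_kp_{x_k}(u_k)$. Their likelihood ratio $R$ with respect to $u^*$ is therefore proportional to $\prod_kp_{x_k}(u_k)/\nu(u_k)$.

Because $u$ is increasing, the sequences $k\mapsto\log p_x(u_k)$ have uniformly bounded variation. Summation by parts and the bound on the deficits give, uniformly in $u$,
$$\sum_k\log\frac{p_{x_k}(u_k)}{\nu(u_k)}=\sum_k\Psi_k(u_k)+O(1),\qquad\Psi_k(y)=\sum_x\mu_x(t_k^*)\log p_x(y)-\log\nu(y).$$
By (B.1), $\dot\Psi_k(t_k^*)=0$.

Split $\Psi_k$ into $\sum_xp_x(t_k^*)\log p_x(y)$ and a remainder. The first part is maximized at $y=t_k^*$ by the information inequality, and its derivative there is zero. The remainder thus also has zero derivative at $t_k^*$, and its second derivative is $O(\eta)$. Consequently,
$$-C(y-t_k^*)^2\le\Psi_k(y)-\Psi_k(t_k^*)\le C\eta(y-t_k^*)^2.$$
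With $V=\sum_k(u_k-t_k^*)^2$, we obtain $R=e^S/\operatorname Ee^S$ for a function $S$ such that
$$-CV-C\le S\le C\eta V+C.$$
Here and in Step 3, unconditional expectations refer to $u^*$.

*Step 3: The second moment of $R$.* Since $\nu\ge1/2$, we have $|u_k^*-t_k^*|\le2D$ and $V\le4mD^2$. Massart's inequality gives $\operatorname EV\le4$ and $\operatorname Ee^{V/4}\le3$.

Jensen's inequality then bounds $\operatorname Ee^S$ away from zero. For small $\eta$, $\operatorname Ee^{2S}$ is bounded above. Hence $\operatorname ER^2\le C$.

The shock $U$ is independent of the types and covariates, and $\mathbf x$ has composition $N$. Therefore
$$\operatorname E(\Phi\mid\mathbf X=\mathbf x)-M_m=\operatorname E[R\,\{z(u^*,N)-M_m\}].$$
The Cauchy–Schwarz inequality proves (3).

*Step 4: Identification of $P$.* Under Assumptions 1 and 2 alone, for $k<m$,
$$\Pr(X_1=x,\ Y_j<Y_1\text{ for }2\le j\le k+1)=\int t^kp_x(t)\,dt.$$
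These moments determine $p$. Equivalent structures thus share the list $\mathbf x$ and the conditional expectation in (3). ∎

### B.3 Proof of Theorem 2.2

*Part (i).* By Step 4 above, equivalent structures have the same $P$. Fix $x$ and $k\ge0$. The statistic
$$w=1\{X_1=x\}\prod_{j=2}^{k+1}1\{\theta_j<\theta_1\}$$
is observed, by Assumption 2. By (A.1),
$$n\operatorname{Cov}(Y_0,w)=\sum_{j=1}^{k+1}\operatorname E[s_m(Z_j)w]+O(\rho_m)\longrightarrow\sum_{j=1}^{k+1}\operatorname E[s(Z_j)w].$$

Let $r(t,x)=r_0(t)+\beta(x)$ be the difference between the functions $s$ of two equivalent structures. Define
$$V_x(t)=\int_0^tr(y,x)p_x(y)\,dy,\qquad v=\sum_xV_x.$$
The case $k=0$ gives $V_x(1)=0$. For $k\ge1$, integration by parts gives
$$0=\int t^k\dot V_x+\int kt^{k-1}vp_x=\int kt^{k-1}(vp_x-V_x).$$
Polynomials are dense, so
$$V_x=vp_x\quad\text{on }(0,1). \tag{B.2}$$

Suppose $r\ne0$. Then $v$ is not identically zero. Differentiating (B.2) gives $r=\dot v+v\dot p_x/p_x$ almost everywhere. By continuity, for all $t\in(0,1)$,
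$$\beta(x)-\beta(K)=v(t)\,\frac{d}{dt}\log\frac{p_x(t)}{p_K(t)}. \tag{B.3}$$
If $\beta$ were constant, $p$ would be constant on an interval where $v\ne0$, contrary to Assumption 1. So $\beta$ is nonconstant, and (B.3) shows that $v$ never vanishes on $(0,1)$. Changing the sign of $r$ if necessary, assume $v>0$.

Put $c(t)=\int_{1/2}^t1/v$. By (B.3), the log-odds are affine in $c(t)$ with slopes $\beta(x)-\beta(K)$. Hence the density $f$ of $(c(\theta),X)$ has the form (5).

Moreover, $f(c(t),x)=v(t)p_x(t)=V_x(t)$, which tends to zero at both ends of the range of $c$. On that range, $\partial_yf=rf$. Since $r\in L^2(P)$, each $f(\cdot,x)$ is absolutely continuous on $\mathbb R$, and the Fisher information is $\operatorname Er^2<\infty$. Thus $P$ is reflective, which proves (i).

*Part (ii).* Let $y_i=c(\theta_i)$, $r=\partial_yf/f=\dot\varphi/\varphi+\beta$, and $\mathcal I=\operatorname Er^2$. The term $\dot\varphi/\varphi$ is nonconstant, because an exponential function is not integrable on $\mathbb R$. The first structure is $Y_i=\arctan y_i$, for which $g=b=0$.

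The second structure uses the acceptance rule of Barker (1965). Put $\delta=m^{-1/2}$ and
$$R_\pm=\prod_{i=0}^n\frac{f(y_i\pm\delta,X_i)}{f(y_i,X_i)}.$$
Use a uniform shock $U$ to set $T=\pm\delta$ with probabilities $R_\pm/\{2(1+R_\pm)\}$, and $T=0$ otherwise. Let $Y_i=\arctan(y_i+T)$. By (5), $R_\pm$ depends only on the ordered types and $N$, so Assumption 2 holds.

Let $F$ now denote the joint density of $(y,X)$, with $X$ held fixed. The probability flow from $y$ to $y'=y\pm\delta\mathbf 1$ is
$$\frac{F(y)F(y')}{2\{F(y)+F(y')\}},$$
which is symmetric in $y$ and $y'$. Thus $(y+T\mathbf 1,X)$ has the same law as $(y,X)$, and the two structures are equivalent. Since $|Y_0-\arctan y_0|\le\delta$, Assumption 4(i) holds.

It remains to find $s$. A location family with an absolutely continuous density and finite Fisher information is locally asymptotically normal (Lehmann and Romano, 2005, Section 12.2). Thus
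$$\log R_\pm=\pm\delta\sum_{j=1}^nr(Z_j)-\mathcal I/2+o_p(1).$$
Let $\Lambda$ be the logistic distribution function. Taylor expansion gives
$$\operatorname E\Big(\frac{Y_0-\arctan y_0}{\delta}\,\Big|\,Z_0,\dots,Z_n\Big)=\frac{\Lambda(\log R_+)-\Lambda(\log R_-)}{2(1+y_0^2)}+O(\delta).$$
For any mean-zero $\chi\in L^2(P)$,
$$\langle s_m,\chi\rangle=\operatorname E\Big[\frac{Y_0-\arctan y_0}{\delta}\cdot\delta\sum_{j=1}^n\chi(Z_j)\Big].$$
The first factor is bounded, and the second is bounded in $L^2$. The bivariate central limit theorem therefore gives $\langle s_m,\chi\rangle\to\kappa\langle r,\chi\rangle$, where, for $\zeta\sim N(0,\mathcal I)$,
$$\kappa=\operatorname E\Big[\frac1{1+y_0^2}\Big]\,\frac{\operatorname E[\zeta\{\Lambda(\zeta-\mathcal I/2)-\Lambda(-\zeta-\mathcal I/2)\}]}{2\mathcal I}>0.$$
Hence Assumption 4(ii) holds with $s=\kappa r$, and both components of $s$ are nonconstant. ∎

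### B.4 Proof of Theorem 2.3

*Step 1: The population moment.* Let $A=\sum_ka_{X_{(k)}}(t_k)$, with $a$ given by (6), and let $\bar\psi=\psi-\operatorname E\psi$. Lemmas A.1 and A.3(ii) give
$$\operatorname{Cov}(Y_0,A)=\operatorname E[s_m(Z_1)A]+\operatorname{Cov}(h^\circ,A^\circ)=\langle g_m+b_m,\bar\psi\rangle+O(\rho_m+1/m).$$
The derivative of $\operatorname E(\psi\mid\theta=t)$ is $a^\top\dot p=\dot\tau$. Hence $\operatorname E(\bar\psi\mid\theta)=\tau(\theta)$ and $\bar\psi(t,x)=\tau(t)+a_x(t)-a(t)^\top p(t)$. By (A.2), $\operatorname E[\bar\psi1\{X=x\}]=d_x$. Therefore
$$\operatorname{Cov}(Y_0,A)=\vartheta_m+O(1/m). \tag{B.4}$$

*Step 2: The estimated weights.* The $k$th ordered type of the peers is $\operatorname{Beta}(k,m-k)$. Uniformly in $k$,
$$\operatorname E\hat p_k=p(t_k)+\frac{t_k(1-t_k)\ddot p(t_k)}{2(m+1)}+O(m^{-3/2}).$$
Put $\varepsilon=l/m\sim G^{-1/6}$. The derivative estimator has bias $O(\varepsilon^2+m^{-1}+m^{-3/2}/\varepsilon)$ and standard deviation $O(G^{-1/2}/\varepsilon)$. Both are $O(G^{-1/3})$, because $G=o(m^3)$. By Hoeffding's inequality and a union bound, the estimators of $p$ and $\dot p$ are also consistent uniformly in $k$.

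The integrands in (6) are Lipschitz functions of $(p,\dot p)$ near the true curve. The estimate of $\Omega$ annihilates $\mathbf 1$, and $\Omega$ is positive definite on $\mathbf 1^\perp$. The inversion is therefore locally Lipschitz as well. It follows that
$$n^{-1}\sum_k\|\hat a_k-a(t_k)\|^2=O_p(G^{-2/3}). \tag{B.5}$$

Condition on the first half of the sample. Assumption 4(i), Lemma A.3(i), and (B.5) give
$$\operatorname{Cov}(Y_0,\hat A-A)=\operatorname{Cov}(h,\hat A-A)=O_p(G^{-1/3}).$$
Both this term and the remainder in (B.4) are $o_p(\sqrt{m/G})$.

*Step 3: The limit distribution.* Continue to condition on the first half, and put
$$W=m^{-1/2}(Y_0-\operatorname EY_0)(\hat A-\operatorname E\hat A).$$
With probability approaching one, $\operatorname E|W|^3$ is bounded. This follows from Hölder's inequality and Lemma A.3(i) with $q=12$.

Also, $\operatorname{Var}W\ge c_0\operatorname{Var}(\hat A)/m$. If $a(t)$ were proportional to $\mathbf 1$ for every $t$, then (A.2) would imply $\tau=0$ and $d=0$. So the lower bound in Lemma A.3(i), together with (B.5), keeps $\operatorname{Var}W$ away from zero.

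Lyapunov's theorem applies to the $G$ independent copies of $W$. The bounded third moment also makes their sample variance consistent. Replacing population means by sample means changes the average of $W$ by $O_p(1/G)$ and its sample standard deviation by $o_p(1)$. This proves (i).

*Step 4: The lower bound.* Let $r(t,x)=\tau(t)+d_x-\pi^\top d$, and consider
$$Y_i=\theta_i+\frac{\kappa}{m}\sum_{j=0}^nr(Z_j)+U,\qquad U\sim N(0,1),$$
for $\kappa=0$ and $\kappa=\sqrt{m/G}$. Both structures satisfy the conditions of the theorem, with $\rho_m=0$. Their targets differ by $\sqrt{m/G}\,(n/m)(\int\tau^2+\|d\|^2)$.

Even if all types are observed, the Kullback–Leibler divergence between the two samples is $2G\cdot(m/G)\operatorname Er^2/(2m)=\operatorname Er^2$. This is bounded. An estimator with error $o_p(\sqrt{m/G})$ under both structures would distinguish them with vanishing error probabilities, which is impossible. ∎

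### B.5 Proof of Proposition 2.2

(i) We have
$$(1+\lambda/n)(Y_i-Y_j)=Q(\theta_i,N,U)-Q(\theta_j,N,U).$$
Hence $\mathcal R$ is the ranking of $\theta_1,\dots,\theta_n$. Given $X$, it is independent of $(\theta_0,U)$, and thus of the residual $Q(\theta_0,N,U)$. If a second value of $\lambda$ had this property, subtraction would show that $\operatorname E(\bar Y_{-0}\mid X,\mathcal R)$ does not depend on $\mathcal R$.

(ii) Solving (1) expresses $\bar Y_{-0}$ as $\sum_{j\ge1}\epsilon_j/\{(1-\lambda)(n+\lambda)\}$ plus a function of $(X,U,\epsilon_0)$. Relevance therefore fails exactly when $\operatorname E(\sum_{j\ge1}\epsilon_j\mid X,\mathcal R)=0$. This holds for normal errors, whose sum is independent of their differences.

Conversely, suppose it holds. Consider the event $Y_3<Y_2<Y_1$. By full support and continuity,
$$\operatorname E\big[(\epsilon_1+\epsilon_2+\epsilon_3)1\{\epsilon_2-\epsilon_1<e_1,\ \epsilon_3-\epsilon_2<e_2\}\big]=0\quad\text{for all }e_1,e_2\in\mathbb R.$$
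Thus the sum of three i.i.d. mean-zero variables has zero conditional mean given their differences. By the theorem of Kagan et al. (1965), this property implies that the variables are normal. ∎
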